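\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Perf}{\mathit{Perf}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ep}{\epsilon}
\newcommand{\rat}{\mathrm{rat}}
\newcommand{\iso}{\stackrel{\sim}{\longrightarrow}}

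\begin{document}

\title{Rational Hochschild chains and the closed states of a curved algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute the ordinary Hochschild homology of the category of perfect cdg-modules over an arbitrary curved dg-algebra. Segal's explicit chain map identifies it with the homology of those Borel-Moore chains which are rational series; in the $\Z_2$-graded case one must sum over all constant shifts of the curvature. We then determine exactly which affine Landau-Ginzburg models, singular ones included, have their Hochschild homology computed by the whole Borel-Moore complex. Finally we give a finitely presented, homologically smooth curved algebra for which the two homologies are not isomorphic.
\end{abstract}

\tableofcontents

\section{Introduction}

An affine Landau-Ginzburg model is built from an affine variety $X$ and a function $W$ on it. Its B-branes are the matrix factorizations of $W$, which form a dg-category $Br(X,W)$, and Costello's work on open-closed field theories \cite{Cos} tells us to look for the closed states in the Hochschild homology of this category. One can replace $\cO_X$ by any graded algebra $A$ with a central element $W$ of degree 2, or by any curved dg-algebra. The problem is then to express the Hochschild homology of the category $\Perf(A,W)$ of perfect cdg-modules in terms of $A$ and $W$.

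Segal \cite{Seg} wrote down an explicit chain map
\begin{equation}\label{segalmap}
\Phi=\mathrm{Tr}\circ T_d:\; C_\bullet(\Perf(A,W))\longrightarrow C^\Pi_\bullet(A,-W)
\end{equation}
to the Borel-Moore Hochschild complex of \cite{CT}, whose elements are infinite sums of Hochschild chains. His main theorem assumes that $A$ has bounded Hochschild homology, and says that $\Phi$ becomes a quasi-isomorphism when infinite sums are allowed on the left as well. Polishchuk and Positselski \cite{PP} identified the two Borel-Moore homologies for every curved dg-algebra.

These theorems leave the ordinary Hochschild complex undetermined. The map (\ref{segalmap}) itself is known to be a quasi-isomorphism when $X$ is smooth and $W$ has no non-zero critical value \cite{Dyc,LP,PP}; see also \cite{Pre}, and \cite{Wal} for graded commutative algebras. There are further sufficient conditions for Koszul algebras in \cite{PP}, and for some singular varieties in \cite[App.~B]{EP}.

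In this paper we remove both the completion and the boundedness hypothesis from Segal's theorem. The chains in the image of $\Phi$ are assembled from geometric series of finite matrices, so they are \emph{rational} non-commutative power series. Rational chains form a subcomplex $C^\rat_\bullet\subset C^\Pi_\bullet$. We prove (Theorem \ref{main}) that for every $\Z$-graded curved dg-algebra over a perfect field the map
$$\Phi:\;C_\bullet(\Perf(A,W))\iso C^\rat_\bullet(A,-W)$$
is a quasi-isomorphism. With a $\Z_2$-grading, over an algebraically closed field $k$ of characteristic not 2, the statement becomes
$$\Phi:\;\bigoplus_{c\in k}C_\bullet(\Perf(A,W-c))\iso C^\rat_\bullet(A,-W).$$
This is a form, valid for all $A$, of the sum over critical values found for smooth varieties in \cite{PP}.

The closest earlier result is due to Guan, Holstein, Lazarev and Rasmussen \cite{GHLR}. Rational series form the cofree coalgebra \cite{Haz}, which underlies the extended bar construction of \cite{GL}. By a Koszul duality for bimodules, \cite{GHLR} use this construction to compute the Hochschild \emph{cohomology} of $\Perf(A,W)$ for any $A$. Theorem \ref{main} is the homological counterpart of their result, and the idea of using the extended bar construction as a resolution of the diagonal is theirs. What we add is the statement for homology, the identification with Segal's map, the sum over $c$, and a direct proof.

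It remains to ask when rational and formal chains have the same homology. For finitely generated commutative algebras in characteristic zero, with the $\Z_2$-grading, we settle the comparison completely (Theorem \ref{comm}). Let $Z\subset X$ be the set of points where $dW$ vanishes in the Zariski cotangent space. Then (\ref{segalmap}) is a quasi-isomorphism if and only if $X$ is smooth along the closure of $Z$ and $W|_Z=0$. The main point here is the necessity.

The statement one would most like is that (\ref{segalmap}) is a quasi-isomorphism for every homologically smooth $\Z$-graded algebra, commutative or not. We disprove this (Theorem \ref{counter}). The algebra
$$A=k\langle x,s^{\pm1}\rangle[t]/(sx-x^2s,\;tx),\qquad W=t,$$
is homologically smooth, but $\Phi$ is neither injective nor surjective on homology, and the two homologies are not even abstractly isomorphic. The example is built on a ring which Frolov \cite{Fro} used to produce a smooth category that is not compactly generated. Our algebra is not Noetherian, and we do not know whether a smooth Noetherian counterexample exists.

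The paper is organized as follows.

Section 2.1 fixes our conventions, and Section 2.2 defines rational chains and the map $\Phi$.

Section 2.3 proves the main theorem. The key step reduces it to a statement about finite-dimensional algebras.

Section 3 compares rational and formal chains. We treat singular commutative models in Section 3.1 and the counterexample in Section 3.2.

\section{Curved algebras}

We work either with a $\Z$-grading over a perfect field $k$, or with a $\Z_2$-grading over an algebraically closed field $k$ of characteristic not 2. Let $\Lambda$ be the set of scalars of degree 2, so $\Lambda=\{0\}$ in the first case and $\Lambda=k$ in the second. Tensor products and commutators follow the Koszul sign rule, and Hochschild complexes are normalized.

\subsection{Twisted modules and bimodules}

Fix a non-zero unital graded algebra $A$, a derivation $d$ of degree 1 and an element $W$ of degree 2, with
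$$dW=0,\qquad d^2=-[W,-].$$
Thus $(A,d,-W)$ is a curved dg-algebra in the usual sense. The objects of $\Perf(A,W)$ are the finitely generated projective graded right $A$-modules, equipped with a degree 1 map which satisfies the Leibniz rule and squares to the action of $W$. When $d=0$ this is the setting of \cite{Seg}.

\begin{defn}
For $c\in\Lambda$, an object of $\cF_c$ is a pair $P=(N_P,\xi_P)$, where $N_P$ is a finite-dimensional graded vector space and $\xi_P\in\End(N_P)\otimes A$ is a degree 1 element with
$$d\xi_P+\xi_P^2=W-c.$$
We call such a pair a \emph{twisted module}.
\end{defn}

A \emph{bimodule} will mean a graded $A$-bimodule $M$ with a degree 1 map $\partial$ satisfying the Leibniz rule and $\partial^2=-[W,-]$. For $P,Q\in\cF_c$ we get a complex
\begin{equation}\label{MPQ}
M(P,Q)=\Hom(N_P,N_Q)\otimes M,\qquad m\mapsto\partial m+\xi_Qm-(-1)^{|m|}m\xi_P.
\end{equation}
The complexes $A(P,Q)$ make $\cF_c$ into a dg-category. It is the subcategory of free modules in $\Perf(A,W-c)$.

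Nothing is lost by restricting to free modules. If $T$ is perfect, choose a graded module $T'$ with $T\oplus T'$ free of finite rank. Then $T'\oplus T'[-1]$ admits a cdg-module structure \cite[Sect.~1.5]{PP}, so $T$ is a summand of the free object $T\oplus T[-1]\oplus T'\oplus T'[-1]$. By Morita invariance \cite{Kel}, the inclusion $C_\bullet(\cF_c)\subset C_\bullet(\Perf(A,W-c))$ is a quasi-isomorphism. We always use the smaller complex as our model for the larger one.

\subsection{Rational chains}

Let $\bar A=A/k$. Adjoin to $A$ a non-commuting variable $\ep$ of degree $-1$, subject only to $\ep^2=0$, and let $\hat U$ be the completion with respect to the number of $\ep$'s. The words $a_0\ep a_1\ep\cdots\ep a_{n+1}$ span a copy of $A\otimes\bar A^{\otimes n}\otimes A$. Extend $d$ to a derivation $\partial$ of $\hat U$ by
$$\partial\ep=-1+\ep W\ep.$$
This respects the relation $\ep^2=0$, and $\partial^2=-[W,-]$. We have simply written the bar construction as an algebra, in the manner of \cite{Dri}.

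For a bimodule $M$, the Borel-Moore complex is
$$C^\Pi_\bullet(A,-W;M)=\prod_{n\geq0}M\otimes\bar A^{\otimes n}[n].$$
We call $n$ the \emph{length}, and we write $m\otimes a_1\otimes\dots\otimes a_n$ as the word $m\ep a_1\ep\cdots a_n\ep$. The Hochschild differential is obtained by applying $\partial$, moving any final letter of $A$ cyclically to the front, and discarding words with no $\ep$. We omit $M$ from the notation when $M=A$.

Let $N$ be a finite-dimensional graded vector space, and let $\xi\in\End(N)\otimes A$ be any element of degree 1. Put
$$g_\xi=\ep+\ep\xi\ep+\ep\xi\ep\xi\ep+\cdots\;\in\End(N)\otimes\hat U.$$
Since $\ep^2=0$, we have $g_\xi^2=0$, and $g_\xi$ depends only on $\xi$ modulo $\End(N)\otimes1$.

\begin{lem}\label{dg}
We have $\partial g_\xi+[\xi,g_\xi]=-1+g_\xi(W-d\xi-\xi^2)g_\xi$.
\end{lem}
\begin{proof}
Write $g=g_\xi$, $u=1-\ep\xi$ and $v=1-\xi\ep$. Then $u$ and $v$ are invertible and $ug=\ep=gv$. Differentiating $ug=\ep$ gives $u(\partial g)v=\partial\ep-\ep(d\xi)\ep$. Also
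$$u[\xi,g]v=\xi\ep+\ep\xi-2\ep\xi^2\ep,\qquad uv=1-\ep\xi-\xi\ep+\ep\xi^2\ep.$$
Adding these, $u(\partial g+[\xi,g]+1)v=\ep(W-d\xi-\xi^2)\ep$.
\end{proof}

For a twisted module $P$ we write $g_P=g_{\xi_P}$. Whatever the value of $c$, the lemma gives
\begin{equation}\label{contract}
\partial g_P+[\xi_P,g_P]=-1.
\end{equation}

Let $\cR\subset\hat U$ be the span of the matrix entries of all the $g_\xi$. These are the \emph{rational series}. Put $U=A\oplus A\cR A$, and note that $A\cR A\cong A\otimes\cR\otimes A$.

\begin{lem}\label{Ualg}
$U$ is a subalgebra of $\hat U$, and it is preserved by $\partial$. The space $\cR$ is spanned by the entries of the $g_P$ with $P\in\cF_0$.
\end{lem}
\begin{proof}
The series attached to a block matrix $\left(\begin{smallmatrix}\xi&\alpha\\0&\xi'\end{smallmatrix}\right)$ has $g_\xi\alpha g_{\xi'}$ in its corner. Take $\alpha$ to be a matrix unit times a homogeneous element of $A$, and shift the grading of one block so that $\alpha$ has degree 1. This shows that $\cR A\cR\subset\cR$, so $U$ is a subalgebra. It is preserved by $\partial$ by Lemma \ref{dg}.

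Given any $(N,\xi)$, let $G=W-d\xi-\xi^2$. Then $dG+[\xi,G]=0$. Let $\theta$ and $\theta^*$ be the matrix units of degrees $1$ and $-1$ in $\End(k\oplus k[-1])$. The element
$$\tilde\xi=\xi+\theta+\theta^*G\;\in\End(k\oplus k[-1])\otimes\End(N)\otimes A$$
satisfies $d\tilde\xi+\tilde\xi^2=W$, and $g_{\tilde\xi}=g_\xi+g_\xi\theta^*Gg_\xi$ has $g_\xi$ as a diagonal block.
\end{proof}

So $K=U/A$ is a bimodule, and it is free on $\cR$ as a graded bimodule.

\begin{defn}
The \emph{rational Hochschild complex} is the subcomplex
$$C^\rat_\bullet(A,-W;M)=M\otimes_{A^e}K[-1]\;\subset\;C^\Pi_\bullet(A,-W;M)$$
spanned by the chains $mr$ with $m\in M$ and $r\in\cR$.
\end{defn}

We describe the Hochschild complex of $\cF_c$ in the same language. Let $\cU_c$ be the dg-category obtained from $\cF_c$ by adjoining an endomorphism $\ep_P$ of degree $-1$ at each object, with $\ep_P^2=0$ and $\partial\ep_P=-1_P$. Up to a shift, $\cU_c/\cF_c$ is the normalized bar resolution of $\cF_c$.

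Identify a twisted module $P$ with the right module of columns $N_P\otimes A$, and let $P^\vee$ be the dual left module of rows. Tensoring the bar resolution over $\cF_c$ with rows on the left and columns on the right, we get a bimodule $\cB_c$. It is spanned by the words
$$p\,\ep_{P_0}\alpha_1\ep_{P_1}\cdots\alpha_n\ep_{P_n}\,q,\qquad p\in P_0^\vee,\quad\alpha_i\in A(P_i,P_{i-1}),\quad q\in P_n,$$
with $n\geq0$. By (\ref{contract}), replacing each $\ep_P$ by $g_P$ and multiplying out defines a closed map of bimodules
$$\Psi:\bigoplus_{c\in\Lambda}\cB_c\longrightarrow K.$$
Since $Q\otimes_AM\otimes_AP^\vee=M(P,Q)$, the complex $M\otimes_{A^e}\cB_c[-1]$ is the ordinary Hochschild complex $C_\bullet(\cF_c;M)$ with coefficients in $M(-,-)$. So $\Psi$ induces chain maps
\begin{equation}\label{Phi}
\begin{aligned}
\Phi:\;C_\bullet(\cF_c;M)&\longrightarrow C^\rat_\bullet(A,-W;M),\\
\mu\otimes\alpha_1\otimes\dots\otimes\alpha_n&\longmapsto\str(\mu\,g_{P_0}\alpha_1g_{P_1}\cdots\alpha_ng_{P_n}).
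\end{aligned}
\end{equation}
This formula inserts the differentials $\xi_{P_i}$ in all possible ways and then takes the generalized supertrace. For $d=0$, $c=0$ and $M=A$ it is Segal's map $\mathrm{Tr}\circ T_d$, written in our conventions.

\subsection{The Hochschild complex of the category}

We will show that $\Psi$ is a homotopy equivalence.

\begin{defn}
A bimodule $M$ is \emph{null} if $M(P,Q)$ is acyclic for all $c\in\Lambda$ and all $P,Q\in\cF_c$. A bimodule $B$ is \emph{cellular} if it is projective as a graded bimodule and $\Hom_{A^e}(B,M)$ is acyclic for every null $M$.
\end{defn}

In a short exact sequence which splits as graded bimodules, if two terms are cellular then so is the third. A bimodule $B$ with a continuous, exhaustive, well-ordered filtration with cellular subquotients is also cellular. Indeed $\Hom_{A^e}(B,M)$ is then the limit of a continuous tower of surjections with acyclic kernels, so a primitive for any cycle can be constructed by transfinite induction.

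\begin{lem}\label{null}
Each $\cB_c$ is cellular, and the cone of $\Psi$ is null.
\end{lem}
\begin{proof}
Filter $\cB_c$ by the number of $\ep$'s. The subquotients are sums of bimodules $P_0^\vee\otimes V\otimes P_n$, with $V$ a complex of vector spaces. These are cellular because $\Hom_{A^e}(P_0^\vee\otimes P_n,M)=M(P_n,P_0)$.

Let $P,Q\in\cF_c$. The substitution $\ep\mapsto g$ gives a map of exact sequences
$$\begin{array}{ccccccccc}
0&\to&A(P,Q)&\to&\cU_c(P,Q)&\to&\cB_c(P,Q)&\to&0\\
&&\|&&\downarrow&&\downarrow\\
0&\to&A(P,Q)&\to&U(P,Q)&\to&K(P,Q)&\to&0.
\end{array}$$
The middle terms are contracted by left multiplication by $-\ep_Q$ and $-g_Q$ respectively. The second of these operators is defined because $U$ is an algebra. So $\cB_c(P,Q)\to K(P,Q)$ is a quasi-isomorphism.

It remains to see that $\cB_{c'}(P,Q)$ is acyclic for $c'\neq c$. Its subquotients are sums of complexes $A(P_0,Q)\otimes V\otimes A(P,P_n)$ with $P_0,P_n\in\cF_{c'}$. The operator (\ref{MPQ}) on the first factor squares to $c'-c$. Its commutator with the total differential is therefore the invertible scalar $2(c'-c)$.
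\end{proof}

The real work is to show that $K$ is cellular. This rests on the next lemma. The ideal $J_-$ in its proof is taken from Orlov \cite{Orl}.

\begin{lem}\label{findim}
Let $E$ be a finite-dimensional graded algebra, with a degree 1 derivation $D$ and a degree 2 element $\omega$ such that $D^2=[\omega,-]$ and $D\omega=0$. Let $\xi\in E\otimes A$ be a degree 1 element with
$$\omega+(D+d)\xi+\xi^2=W.$$
Let $L$ be a finite-dimensional graded $E$-bimodule, with a degree 1 map $D_L$ satisfying the Leibniz rule and $D_L^2=[\omega,-]$. Then for every null bimodule $M$ the complex
$$\big(L\otimes M,\;D_L+\partial+[\xi,-]\big)$$
is acyclic.
\end{lem}
\begin{proof}
The complex is exact in $L$, so we may assume that $L$ is simple, meaning that it has no proper non-zero graded sub-bimodule preserved by $D_L$.

\emph{Step 1: reduction to semisimple $E$.} The Jacobson radical $J$ of $E$ is a graded ideal. (In the $\Z_2$-graded case this holds because it is preserved by the parity automorphism.) The set $J_-=\{y\in J: Dy\in J\}$ is a nilpotent graded ideal preserved by $D$. So it kills $L$ on both sides, and we may replace $E$ by $E/J_-$.

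Now $D$ induces an injection $\rho:J\to E/J$, and
$$\rho(ay)=(-1)^{|a|}a\rho(y),\qquad\rho(ya)=\rho(y)a$$
for $a\in E$ and $y\in J$. The image of $\rho$ is a graded ideal of $E/J$, so it is generated by a central idempotent of degree zero. Let $\eta\in J$ be the preimage of this idempotent, and put $e=D\eta$. By the injectivity of $\rho$, the element $\eta$ is graded central, $J=\eta E$, and $\eta e=\eta$. Hence $e$ is central and $De=[\omega,\eta]=0$. Applying $D$ to $\eta e=\eta$ gives $e^2=e$.

Since $L$ is simple, $e$ acts on each side of $L$ as $0$ or $1$. If it acts as $1$ on some side, then multiplication by $\eta$ on that side contracts $L\otimes M$. Otherwise we may replace $E$ by $E/eE$, which is semisimple because $J\subset eE$.

\emph{Step 2: reduction to $D=0$.} As $k$ is perfect, $E$ is separable. The degree zero component of a separability idempotent is again one. So the category of graded $E$-bimodules is semisimple, and $D=[\gamma,-]$ for some $\gamma\in E$ of degree 1. Replace
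$$(D,\;\omega,\;\xi,\;D_L)\qquad\text{by}\qquad(0,\;\omega-\gamma^2,\;\xi+\gamma,\;D_L-[\gamma,-]).$$
This preserves the hypotheses and the simplicity of $L$, and it does not change the complex $L\otimes M$.

\emph{Step 3.} Now $\omega$ is central. In the $\Z$-graded case it is also nilpotent, so it is zero. In either case $E$ is a finite product of graded algebras $E_c$, with $c\in\Lambda$ and $\omega=c$ in $E_c$. The simple object $L$ is an $(E_c,E_{c'})$-bimodule for some $c$ and $c'$, and $D_L$ is a graded bimodule map with square $c-c'$. If $c\neq c'$ then $D_L/2(c-c')$ contracts $L\otimes M$.

If $c=c'$ then $\ker D_L\neq0$, so $D_L=0$. Letting $E$ act on $E_c$ by left multiplication, we get a twisted module $Q=(E_c,\xi)\in\cF_c$. Up to a shift, every simple graded right $E_c$-module is a summand of $E_c^*$. So the free bimodule $E_c\otimes E_c$ is a summand of a sum of shifts of $E_c\otimes E_c^*=\End_k(E_c)$. By semisimplicity, $L$ is a summand of a shift of $\End_k(E_c)$. Hence $L\otimes M$ is a summand of a shift of $M(Q,Q)$, which is acyclic.
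\end{proof}

\begin{prop}\label{cellular}
The bimodule $K$ is cellular.
\end{prop}
\begin{proof}
For $P\in\cF_0$ let $\cR^P$ be the span of the entries of $g_P$, and let $K^P=A\cR^PA\subset K$. By (\ref{contract}), $K^P$ is preserved by $\partial$, and $g_P$ is a cycle in $K^P(P,P)$. We first show that $K^P$ is cellular.

Extend $1$ to a homogeneous basis $\{1\}\cup\{a_i\}$ of $A$, and write
$$\xi_P=\delta\otimes1+\xi,\qquad\xi=\sum e_i\otimes a_i.$$
Let $E\subset\End(N_P)$ be the unital subalgebra generated by the $e_i$. The equation
$$\delta^2+[\delta,\xi]=W-d\xi-\xi^2$$
has its right-hand side in $E\otimes A$. Comparing coefficients, we see that $\omega=\delta^2$ lies in $E$ and that $D=[\delta,-]$ preserves $E$. So $(E,D,\omega,\xi)$ is as in Lemma \ref{findim}.

The coefficient of $\ep a_{i_1}\ep\cdots a_{i_n}\ep$ in $g_P$ is $\pm e_{i_1}\cdots e_{i_n}$, and these products span $E$. Hence $g_P$ lies in $E\otimes\cR^P$ and identifies $E^*$ with $\cR^P$, up to a shift. It follows that $f\mapsto(1\otimes f)(g_P)$ identifies $\Hom_{A^e}(K^P,M)$ with a shift of the subcomplex $E\otimes M\subset M(P,P)$. This is the complex of Lemma \ref{findim} for $L=E$, so $K^P$ is cellular.

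Now well-order the objects $P_\alpha$ of $\cF_0$, and filter $K$ by the bimodules $\sum_{\beta<\alpha}K^{P_\beta}$. The filtration is exhaustive by Lemma \ref{Ualg}. We have $\cR^{P\oplus Q}=\cR^P+\cR^Q$, and the space $\cR^{P_\alpha}\cap\sum_{\beta<\alpha}\cR^{P_\beta}$ is finite-dimensional. So this space lies in $\cR^Q$, for some finite direct sum $Q$ of objects $P_\beta$ with $\beta<\alpha$. The subquotient at $\alpha$ is then $K^{P_\alpha\oplus Q}/K^Q$, which is cellular.
\end{proof}

Let $B$ be the cone of $\Psi$. By Lemma \ref{null} and Proposition \ref{cellular} it is both cellular and null. So $\Hom_{A^e}(B,B)$ is acyclic, and $B$ is contractible. Applying $M\otimes_{A^e}-$, we obtain our main theorem.

\begin{thm}\label{main}
For every $(A,d,W)$ the map $\Psi$ is a homotopy equivalence of bimodules, and for every bimodule $M$ the map
$$\Phi:\;\bigoplus_{c\in\Lambda}C_\bullet(\cF_c;M)\longrightarrow C^\rat_\bullet(A,-W;M)$$
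is a quasi-isomorphism. In particular, $\Phi$ identifies the homology of $C^\rat_\bullet(A,-W)$ with
\begin{enumerate}
\item $HH_\bullet(\Perf(A,W))$, in the $\Z$-graded case;
\item $\bigoplus_{c\in k}HH_\bullet(\Perf(A,W-c))$, in the $\Z_2$-graded case.
\end{enumerate}
\end{thm}

\begin{eg}
Use the $\Z_2$-grading, and let $A=k[y]/(y^2)$, with $y$ even, $d=0$ and $W=0$. This algebra has unbounded Hochschild homology. For $c\neq0$ every object of $\cF_c$ is contractible. Write $q^n$ for $y^{\otimes n}$. A series in $q$ is rational when its coefficients satisfy a linear recurrence, so the rational complex is $A\otimes k[q]_{(q)}$. The differential sends $q^{2n}$ to $-2yq^{2n-1}$ for $n\geq1$, and kills the other monomials. Therefore
$$HH_\bullet(\Perf(A,0))=k\oplus y\cO\oplus q\cO,\qquad\cO=k[q^2]_{(q^2)}.$$
The Borel-Moore homology has $k[[q^2]]$ in place of $\cO$.
\end{eg}

\section{Landau-Ginzburg models}

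We now ask when $\Phi$ is a quasi-isomorphism onto the whole Borel-Moore complex. From here on $d=0$ and $A$ is concentrated in even degrees. We write $\cF=\cF_0$, and abbreviate $C^\Pi_\bullet(A,-W;M)$ to $C^\Pi(A;M)$, or to $C^\Pi(A)$ when $M=A$. Its differential is $-b+d_0$, where $b$ is the usual Hochschild differential and $d_0$ inserts $W$. We will use two elementary remarks.

\begin{itemize}
\item[(a)] If the $b$-homology vanishes in some total degree, then so does the homology of the product complex. Indeed the shortest component of a cycle is a $b$-cycle, so it can be removed by subtracting a boundary, and this process converges. The same argument applies to kernels and cones of length-preserving chain maps.
\item[(b)] Suppose that $A$ is commutative, that $M$ is a commutative $A$-algebra, and that $v:A\to M$ is a derivation with $v(W)=1$. Then $C^\Pi(A;M)$ is contracted by the operator
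$$m\otimes a_1\otimes\dots\otimes a_n\mapsto mv(a_1)\otimes a_2\otimes\dots\otimes a_n.$$
\end{itemize}

\subsection{Singular targets}

In this section $k$ is algebraically closed of characteristic zero, the grading is by $\Z_2$, and $X=\Spec A$ is any affine scheme of finite type. We put $Br(X,W)=\Perf(A,W)$, and
$$Z=\{p\in X(k):\;W-W(p)\in\fm_p^2\}.$$
When $X$ is singular this set need not be closed.

For an $A$-module $M$ we have the $A$-linear map
$$\Phi_M:\;C_\bullet(\cF;M)=M\otimes_AC_\bullet(\cF)\longrightarrow C^\Pi(A;M).$$
Both sides are exact in $M$, so they extend to the bounded derived category of all $A$-modules. The objects $M$ for which $\Phi_M$ is a quasi-isomorphism form a thick subcategory $\cT$. We want to know when $A\in\cT$.

\begin{lem}\label{support}
Let $p$ be a closed point with $p\notin Z$ or $W(p)\neq0$. Then every object of $\cF$ is contractible over $A_{\fm_p}$, and $C_\bullet(\cF;M)$ is acyclic for every $A_{\fm_p}$-module $M$.
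\end{lem}
\begin{proof}
If $W(p)\neq0$ then $\xi/2W$ is a contraction. If $p\notin Z$, there is a derivation $v:A\to A/\fm_p$ with $v(W)=1$. Apply it to $\xi^2=W$, and lift $v(\xi)$ to an odd matrix $\sigma$ over $A$. Then $[\xi,\sigma]$ is null-homotopic, and is the identity at $p$, so it is invertible over $A_{\fm_p}$. For the last claim, the complexes $M(P,Q)$ are all acyclic, and we filter by length.
\end{proof}

If $M$ is a commutative $A$-algebra then $C^\Pi(A;M)$ is graded commutative under the shuffle product. The operator $b$ is a derivation, and $d_0$ is multiplication by $[W]$, where $[a]$ denotes the chain $1\otimes a$. Write $C_n(M)$ for the chains of length $n$, and recall that $C_1(M)/bC_2(M)=\Omega^1_A\otimes_AM$. If $[W]=b\zeta$ with $\zeta\in C_2(M)$, then multiplication by $e^{-\zeta}$ conjugates $-b+d_0$ to $-b$. It therefore induces an isomorphism
\begin{equation}\label{untwist}
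H(C^\Pi(A;M))\iso\prod_nHH_n(A,M).
\end{equation}

\begin{lem}\label{dual}
There is a $\Z_2$-graded complex $G$ of free $A$-modules, and a homotopy equivalence $C^\Pi(A;M)\simeq\Hom_A(G,M)$ which is natural in $M$. If $L$ is a field over $A$, then $G\otimes_AL$ is acyclic if and only if $dW\neq0$ in $\Omega^1_A\otimes_AL$.
\end{lem}
\begin{proof}
The complex $(C_\bullet(A),b)$ consists of free $A$-modules and has finitely generated homology in each length. So after adding a contractible summand, on which we set $d_0=0$, it deformation retracts onto a complex of finitely generated free modules $F_n$, $n\geq0$. Tensor this retraction with $M$, take the product over $n$, and apply the perturbation lemma to $d_0$. The series converge because $d_0$ and the homotopy both raise $n$.

We get a differential on $\prod_nM\otimes_AF_n$, induced by maps $F_n\to F_m$ with $m\geq n-1$ that do not depend on $M$. Take $G=\bigoplus F_n^\vee$ with the transposed differential. The last claim follows from (b) and (\ref{untwist}), since $\Hom_A(G,L)$ is the linear dual of $G\otimes_AL$.
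\end{proof}

\begin{lem}\label{smoothpoints}
If $A\in\cT$ then $X$ is smooth at every point of $Z$.
\end{lem}
\begin{proof}
We use a curved version of the cycles of Avramov and Vigu\'e-Poirrier \cite{AV}. Suppose that $p\in Z$ is singular, and write $\fm=\fm_p$, $\cO=A_\fm$ and $k=A/\fm$. The Koszul complex on generators of $\fm$ lies in $\cT$, and it is quasi-isomorphic to its localization at $\fm$. The map $\cO\to k$ factors through this localization. So every cycle in $C^\Pi(A;\cO)$ reduces to a homology class in the image of $\Phi_k$. By (\ref{Phi}), such a class has a representative defined over a finitely generated subfield of $k$. We will construct a cycle for which this fails.

Let $x_1,\dots,x_n\in\fm$ give a basis of $\fm/\fm^2$. In characteristic zero the algebra $HH_\bullet(A,k)=\Tor^\cO_\bullet(k,k)$ is free graded commutative, with the $[x_i]$ as its generators of length 1. Since $\cO$ is not regular, it also has a generator of length 2 \cite[Sect.~6.3, 7.1, 7.3]{Avr}. Represent this generator by a cycle $\bar\eta\in C_2(k)$.

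Let $S=\sum\cO[x_i]$. By Nakayama's lemma $C_1(\cO)=S+bC_2(\cO)$. Any lift $\eta\in C_2(\cO)$ of $\bar\eta$ has $b\eta\in\fm C_1(\cO)$. So after changing the lift by an element of $\fm C_2(\cO)$ we have $b\eta\in S$. Choose also $\zeta\in C_2(\cO)$ with $b\zeta-[W]\in S$. The product $[x_1]\cdots[x_n]$ is a $b$-cycle which is annihilated by $S$. Hence
$$z=e^\zeta\sum_{m\geq1}\lambda_m\eta^m\,[x_1]\cdots[x_n]$$
is a cycle in $C^\Pi(A;\cO)$, for any scalars $\lambda_m$.

In $C_1(k)$ the chain $[W]$ is a $b$-boundary, because $p\in Z$, while the $[x_i]$ are independent modulo boundaries. So the reduction $\bar\zeta$ satisfies $b\bar\zeta=[W]$. Under (\ref{untwist}) the reduction of $z$ has components $\lambda_m\bar\eta^m[x_1]\cdots[x_n]$, and the classes $\bar\eta^m[x_1]\cdots[x_n]$ are non-zero.

Choose a finitely generated subfield $k_1$ over which $A$, $p$, $W$, the $x_i$, $\bar\eta$, $\bar\zeta$ and a representative of the reduction of $z$ are all defined. Hochschild homology commutes with field extension, so every $\lambda_m$ lies in $k_1$. This is impossible if we take $\lambda_m$ to be a primitive $m$th root of unity.
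\end{proof}

\begin{lem}\label{closed}
If $A\in\cT$ then $W|_Z=0$, and $X$ is smooth along the closure $\bar Z$.
\end{lem}
\begin{proof}
The residue field of a smooth closed point is a perfect complex, so it lies in $\cT$. A singular closed point is not in $Z$, by Lemma \ref{smoothpoints}. For its residue field both sides of $\Phi$ are acyclic, by Lemmas \ref{support} and \ref{dual}. So $\cT$ contains every module of finite length. If $p\in Z$ and $W(p)\neq0$, the same two lemmas show that the source of $\Phi_{A/\fm_p}$ is acyclic and its target is not. Hence $W|_Z=0$.

Suppose that $p\in\bar Z$ is a singular closed point. Choose an irreducible curve $\Gamma\subset\bar Z$ through $p$ which meets $Z$. Let $B$ be the coordinate ring of its normalization, and let $L$ be the fraction field of $B$. Since $Z$ is the zero locus of $dW$ in the smooth part of $X$, we have $dW=0$ in $\Omega^1_A\otimes_AL$.

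The finite $A$-module $B$ has finite projective dimension at the generic point of $\Gamma$. So on a high syzygy of $B$, multiplication by some $f\in A$ with $f|_\Gamma\neq0$ factors through a free module. Modulo perfect complexes, $f$ therefore acts as zero on $B$, and $B$ is a summand of the finite length module $B/fB$. Hence $B\in\cT$. The homology of $C_\bullet(\cF;B)$ vanishes after localizing at $p$, by Lemma \ref{support}. We conclude that $C^\Pi(A;B)$ has torsion homology over $B$.

Let $\fq$ be a prime of $B$ over $p$, let $B'=\bigcup_n\fq^{-n}\subset L$, and let $H$ be the homology of $G\otimes_AB$. The complex $G\otimes_AB/\fq$ is acyclic, so $G\otimes_AB\to G\otimes_AB'$ is a quasi-isomorphism and $H$ is a $B'$-module. It is not torsion, because $G\otimes_AL$ is not acyclic. So $H$ contains a copy of $B'$. As $B$ is Dedekind, the homology of $C^\Pi(A;B)\simeq\Hom_B(G\otimes_AB,B)$ contains $\Ext^1_B(H,B)$, and this surjects onto
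$$\Ext^1_B(B',B)={\varprojlim}^1\fq^n=\hat B_\fq/B.$$
This module is not torsion, which is a contradiction.
\end{proof}

For the converse we reduce to the following known case. If $X$ is smooth and $W$ has no non-zero critical value, then $\Phi$ is a quasi-isomorphism. This is the comparison theorem of \cite{LP} and \cite[Sect.~4.8]{PP}, combined with the main theorem of \cite{Seg}. (On a component where $W$ vanishes identically it holds for a simpler reason: the structure sheaf split-generates the category, and its Hochschild homology is bounded.)

\begin{lem}\label{converse}
If $X$ is smooth along $\bar Z$ and $W|_Z=0$, then $A\in\cT$.
\end{lem}
\begin{proof}
Choose $a\in A$ which vanishes on the singular locus and equals 1 on $\bar Z$, and put $a'=1-a$. In view of the exact sequence
$$0\to A\to A_a\oplus A_{a'}\to A_{aa'}\to0,$$
it is enough to show that $\cT$ contains $A_a$ and all $A_{a'}$-modules.

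Let $\fp$ be a prime with residue field $L$. If $dW=0$ in $\Omega^1_A\otimes_AL$ then $Z$ contains a dense subset of $V(\fp)$, so $a'\in\fp$. Hence $G\otimes_AL$ is acyclic for every residue field $L$ of $A_{a'}$. By Noetherian induction $G\otimes_AM$ is acyclic for every $A_{a'}$-module $M$. So $G_{a'}$ is a pure acyclic complex of projective modules, and such a complex is contractible \cite[Thm.~8.6]{Nee}. Thus $C^\Pi(A;M)$ is acyclic for every $A_{a'}$-module $M$. So is $C_\bullet(\cF;M)$, by Lemma \ref{support}, and hence $M\in\cT$.

Let $\cF_a$ be the category of twisted modules over $(A_a,W)$, and let $\cF'=\cF\otimes_AA_a$, which maps fully faithfully to $\cF_a$. Hochschild homology commutes with central localization, so the maps
$$C_\bullet(\cF;A_a)\to C_\bullet(\cF'),\qquad C^\Pi(A;A_a)\to C^\Pi(A_a)$$
are quasi-isomorphisms, the second by (a). The smooth case applies to $A_a$. So it only remains to show that $\cF'$ split-generates $\cF_a$.

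Let $P=(N,\xi)\in\cF_a$. For a high power $f$ of $a$, the matrix $f\xi$ lifts to an odd matrix $\xi'$ over $A$ with $\xi'^2=f^2W$. Then
$$\begin{pmatrix}\xi'&1-f\\(1+f)W&-\xi'\end{pmatrix}$$
defines an object of $\cF$. Over $A_a$ it is the conjugate of $\left(\begin{smallmatrix}\xi&1-f\\0&-\xi\end{smallmatrix}\right)$ by $\left(\begin{smallmatrix}1&0\\\xi&1\end{smallmatrix}\right)$, so it is the cone of $1-f:P\to P$. The function $1-f$ vanishes on $Z$, so by Lemma \ref{support} for $A_a$ some power of it is null-homotopic on $P$. Hence $P$ is a summand of an iterated extension of copies of this cone.
\end{proof}

Lemmas \ref{closed} and \ref{converse} together give:

\begin{thm}\label{comm}
Let $X$ be an affine scheme of finite type over an algebraically closed field of characteristic zero, and let $W\in\cO_X$. The map of $\Z_2$-graded complexes
$$\Phi:\;C_\bullet(Br(X,W))\longrightarrow C^\Pi_\bullet(\cO_X,-W)$$
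is a quasi-isomorphism if and only if $X$ is smooth along $\bar Z$ and $W|_Z=0$.
\end{thm}

\begin{eg}
Let $X=\{xy=0\}$ and $W=x$. Then $Z$ is the punctured $y$-axis. It consists of smooth points and $W$ vanishes on it, but its closure contains the node. So $\Phi$ is not a quasi-isomorphism.
\end{eg}

\subsection{A smooth counterexample}

We now turn the last example into a smooth one, by adjoining an invertible element which squares one of the coordinates. Use the $\Z$-grading, over any perfect field, and let
$$A=k\langle x,s^{\pm1}\rangle[t]/(sx-x^2s,\;tx),\qquad W=t,$$
where $t$ is central of degree 2 and $x,s$ have degree 0.

Put $x_n=s^{-n}xs^n$, so that $x_{n+1}^2=x_n$. Let $V=\bigcup_nk[x^{1/2^n}]$, with $x_n=x^{1/2^n}$, and let $\fm\subset V$ be the ideal generated by the $x_n$. Let $\phi$ be the endomorphism $x\mapsto x^2$, $t\mapsto t$ of $B_0=k[x,t]/(tx)$. The colimit of $B_0$ along $\phi$ is $B=V[t]/(t\fm)$, and $A$ is the skew Laurent ring $B[s^{\pm1};\phi]$. The quotient
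$$R=A/(t)=V[s^{\pm1};\phi]$$
is the ring studied by Frolov \cite{Fro}.

The subspace $I=\bigoplus_j\fm s^j$ is an ideal in both $A$ and $R$, and $A/I=k[s^{\pm1},t]$. The module $\fm$ is the colimit of $B\xrightarrow{x_1}B\xrightarrow{x_2}\cdots$, and also of the same sequence with $V$ in place of $B$. So $I$ is flat on either side, over both $A$ and $R$. Clearly $I^2=I$.

\begin{lem}\label{smooth}
The algebra $A$ is homologically smooth. The map $HH_\bullet(A)\to HH_\bullet(A/I)$ is an isomorphism in every non-zero internal degree.
\end{lem}
\begin{proof}
In this proof bimodules are ordinary graded bimodules. Since $V$ is a union of polynomial rings in one variable, it has flat dimension at most 1 over $V^e$. So the skew Laurent ring $R$ has a flat $R^e$-resolution of length 2. Applying $I\otimes_R-\otimes_RI$ to it, we get a resolution of $I$ of length 2 by flat $A^e$-modules, all concentrated in internal degree zero. In particular $HH_\bullet(A,I)$ lies in internal degree zero. Since $I$ is flat and idempotent we have $A/I\otimes_A^{\mathbf L}A/I=A/I$, so $HH_\bullet(A,A/I)=HH_\bullet(A/I)$. This proves the second claim.

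The bimodule $A/I$ has a Koszul resolution of length 2 by sums of shifts of $A/I\otimes A/I$, and the latter has flat dimension at most 2 over $A^e$. It follows that $A$ has flat dimension at most 4 over $A^e$. It is now enough to resolve $A$ by finitely generated free bimodules, since the fourth syzygy will be flat and finitely presented, hence projective.

The ring $B_0^e$ is Noetherian, so $B_0$ has a resolution $F$ by finitely generated free bimodules. Lift $\phi$ to a $\phi$-semilinear chain map $\tilde\phi:F\to F$. Define an endomorphism of $A\otimes_{B_0}F\otimes_{B_0}A$ by
$$\sigma(a\otimes f\otimes a')=as^{-1}\otimes\tilde\phi(f)\otimes sa'.$$
This complex is the direct sum of the pieces $s^i(B\otimes_{B_0}F\otimes_{B_0}B)s^j$, and $\sigma$ maps the piece $(i,j)$ to the piece $(i-1,j+1)$ by $\phi\otimes\tilde\phi\otimes\phi$. So the cone of $1-\sigma$ is a direct sum of mapping telescopes, one for each value of $i+j$. Each telescope is quasi-isomorphic to $\varinjlim(F,\tilde\phi)$, which is a resolution of $B$. Hence multiplication makes the cone of $1-\sigma$ a resolution of $A$ of the required kind.
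\end{proof}

\begin{lem}\label{positive}
The complex $C^\Pi(A)$ has no homology in positive cohomological degrees.
\end{lem}
\begin{proof}
The complex $C^\Pi(A/I)$ is acyclic, by (b) with $v=\partial/\partial t$. A chain of positive total degree has positive internal degree in each length. So by Lemma \ref{smooth} and (a), the kernel of the surjection $C^\Pi(A)\to C^\Pi(A/I)$ has no homology in positive degrees.
\end{proof}

Let $L$ be the fraction field of $V$, and let $D=L((s;\phi))$ be the division ring of skew Laurent series. We have a homomorphism $A\to R\subset D$. The rank inequality in the next proof is Frolov's \cite[Sect.~5]{Fro}.

\begin{lem}\label{generic}
Every object of $\cF$ becomes contractible over $D$.
\end{lem}
\begin{proof}
We claim that the rank over $D$ of a matrix with entries in $R$ is at least the rank over $k(s)$ of its reduction modulo $I$. Suppose that some columns are dependent over $D$. Since $R$ is an Ore domain, they satisfy a non-trivial relation with right coefficients in $R$. Cancel the largest common power of $x$ from the right of these coefficients. They then do not all lie in $I$, so the reduced columns are dependent. This proves the claim.

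Now let $\xi^2=t$. Reduce modulo $I$, differentiate in $t$, and set $t=0$. This shows that the square-zero matrix obtained from $\xi$ over $k(s)$ is acyclic, so its rank is half its size. Over $D$ the matrix $\xi$ also squares to zero, and its rank is at least as large. So it is acyclic, and hence contractible.
\end{proof}

Let $\cF_D$ be the dg-category with the same objects as $\cF$ and with morphism complexes $D(P,Q)$. By Lemma \ref{generic}, $C_\bullet(\cF_D)$ is acyclic.

Any $\phi$-invariant linear functional $\ell:L\to k$ gives a trace $\tau_\ell(\sum a_js^j)=\ell(a_0)$ on $D$. Indeed the $s^0$-coefficient of a product of two Laurent series is a finite sum, and $\ell(a\phi^j(a'))=\ell(a'\phi^{-j}(a))$. Let $\hat\tau_\ell$ be the functional on $C_\bullet(\cF_D)$ which applies $\tau_\ell\circ\str$ to the component of length zero. It vanishes on boundaries, so
\begin{equation}\label{vanish}
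\hat\tau_\ell\text{ vanishes on every cycle of }C_\bullet(\cF_D).
\end{equation}

\begin{lem}\label{notinj}
The complex $C_\bullet(\cF)$ has non-zero homology in cohomological degree $1$.
\end{lem}
\begin{proof}
On $k\oplus k[-1]$ consider the degree 1 matrices
$$\xi=\begin{pmatrix}0&t\\1-x&0\end{pmatrix},\qquad\alpha=\begin{pmatrix}0&-t\\1&0\end{pmatrix}.$$
Since $tx=0$ we have $\xi^2=t$ and $[\xi,\alpha]=0$. So $\alpha$ is a Hochschild cycle of length zero. Over $D$ it is the boundary of $\beta=\mathrm{diag}((1-x)^{-1},0)$.

Let $\ell(f)$ be the constant term in the expansion of $f$ at $x=0$, minus the constant term in its expansion at $x=\infty$. This functional is $\phi$-invariant and vanishes on $V$. So $\hat\tau_\ell$ vanishes on the image of $C_\bullet(\cF)$, whereas $\hat\tau_\ell(\beta)=1$. If $\alpha$ were the boundary of some $\gamma\in C_\bullet(\cF)$, then the cycle $\beta-\gamma$ would contradict (\ref{vanish}).
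\end{proof}

\begin{lem}\label{notsurj}
The map $\Phi:C_\bullet(\cF)\to C^\Pi(A)$ is not surjective on homology in degree $0$.
\end{lem}
\begin{proof}
Put $y_0=1$ and $y_n=x_n\ep t\ep\,y_{n-1}$, and consider the degree zero chain
$$z=\sum_{n\geq0}x_n\ep\,y_n=x+x_1\otimes x_1\otimes t+x_2\otimes x_2\otimes t\otimes x_1\otimes t+\cdots.$$
We have $\partial(\ep t\ep)=\ep t-t\ep$, and each block $\ep t\ep$ lies cyclically between two of the $x_i$. Since $tx_i=0$, only the first $\ep$ contributes to the differential of $x_n\ep y_n$. This differential is therefore
$$x_n\ep t\ep\,y_n-x_{n-1}\ep t\ep\,y_{n-1},$$
where the second term is absent for $n=0$. The sum telescopes, so $z$ is a cycle.

Let $\ell(f)$ be the sum, over $m\in\Z$, of the coefficients of $x^{2^m}$ in the expansion of $f$ at infinity. The sum is finite, because the exponents in this expansion are bounded above and have bounded denominators. The functional $\ell$ is $\phi$-invariant. Applying $\tau_\ell$ to the component of length zero defines a functional on $C^\Pi(A)$ which kills boundaries. Its composition with $\Phi$ is $\hat\tau_\ell$, so by (\ref{vanish}) it kills the image of every cycle of $C_\bullet(\cF)$. But its value on $z$ is $\ell(x)=1$.
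\end{proof}

Combining Lemmas \ref{smooth}, \ref{positive}, \ref{notinj} and \ref{notsurj}, we get:

\begin{thm}\label{counter}
The $\Z$-graded algebra $A=k\langle x,s^{\pm1}\rangle[t]/(sx-x^2s,\;tx)$ is finitely presented and homologically smooth. For $W=t$, the map
$$\Phi:\;C_\bullet(\Perf(A,W))\longrightarrow C^\Pi_\bullet(A,-W)$$
is neither injective nor surjective on homology. In cohomological degree $1$ the homology of the source is non-zero and that of the target is zero, so the two complexes are not quasi-isomorphic.
\end{thm}

A homologically smooth algebra has bounded Hochschild homology. So the completion cannot simply be dropped from Segal's theorem, and rational chains cannot be replaced by formal ones in Theorem \ref{main}, even for smooth algebras.

\end{document}
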